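\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
{\theoremstyle{definition} \newtheorem{defin}[theorem]{Definition}}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Pb}{{\mathbb P}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Sg}{Sing}

\title[The characteristic classes of singular varieties]{The classes of Schwartz and MacPherson generate all characteristic classes of singular varieties in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the equality of the Schwartz and MacPherson classes to families over a singular base, and we prove that these classes are universal. Together with the ambient tangent bundle, they identify the classifying space of constructible functions on complex $m$-manifolds with $BU(m)\times\prod_{p=0}^mK(\Z,2p)$.
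\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $X$ be an analytic subset of a complex manifold $M$. In 1965, M.-H.~Schwartz \cite{Sz} attached to $X$ classes in $H^{2p}(M,M\setminus X)$, by counting the singularities of radial frames. In 1974, R.~MacPherson \cite{Mac} attached homology classes to all constructible functions, in answer to a conjecture of Deligne and Grothendieck. Brasselet and Schwartz compared the two constructions.

\begin{theorem}[\cite{BS}]\label{old}
Alexander duality carries the Schwartz classes of $X$ to the MacPherson classes of $\one_X$.
\end{theorem}

Aluffi and Brasselet \cite{AB} derive this from a characterization of the classes by additivity, behaviour under proper maps, and a normalization.

Both constructions have relative versions, in the framework of Fulton and MacPherson \cite{FM}. Brasselet \cite{Br} used obstruction theory for cellular maps, and Sabbah \cite{Sa2} used conormal spaces. Zhou \cite{Zh} compared the two over a smooth curve. Uniqueness of bivariant Chern classes was proved over a smooth base by Yokura \cite{Yo}, and over a homology manifold by Brasselet, Sch\"urmann and Yokura \cite{BSY}. These two uniqueness theorems reduce to the absolute case by Poincar\'e duality on the base.

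Here we allow any base, and we determine {\em all\/} the classes that can be attached to singular varieties in families. We assume no additivity, no normalization and no compatibility with proper maps or products, and the cohomology theory is arbitrary.

A {\em family\/} of dimension $m$ consists of a holomorphic submersion $\pi:M\to Y$ of relative dimension $m$ over a complex space, a closed analytic subset $X\subset M$, and a constructible function $\alpha$ on $M$ which vanishes off $X$ and satisfies the local Euler condition (Definition~\ref{euler}). A {\em morphism\/} of families is a holomorphic map $f:M'\to M$ over a map $Y'\to Y$, which is a local isomorphism on the fibres, with $\alpha'=\alpha\circ f$ and $f^{-1}(X)\subset X'$. Let $\cE^*$ be the cohomology theory defined by a spectrum.
\begin{itemize}
\item A {\em characteristic class\/} assigns to each family of dimension $m$ an element $\gamma(\alpha)\in\cE^*(M,M\setminus X)$, compatibly with morphisms.
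\item An {\em operation\/} assigns, naturally, an element $\theta(V;a_0,\dots,a_m)\in\cE^*(K,L)$ to a complex vector bundle $V$ of rank $m$ on $K$ and to classes $a_p\in H^{2p}(K,L;\Z)$. Here $(K,L)$ has the homotopy type of a countable CW pair of finite dimension.
\end{itemize}
In \S\ref{macph} we extend the MacPherson classes to characteristic classes $c^p(\alpha)\in H^{2p}(M,M\setminus X;\Z)$, $0\le p\le m$. Write $T_\pi$ for the relative tangent bundle.

\begin{theorem}\label{main}
\begin{enumerate}
\item Every family without blowing-up (Definition~\ref{thom}) carries radial frames, and their obstruction cocycles represent the classes $c^p(\alpha)$. The Schwartz class so defined extends in exactly one way to an integral characteristic class of all families, and this extension is $c^p$.
\item Every characteristic class, with values in any cohomology theory, is of the form
$$\gamma(\alpha)=\theta\bigl(T_\pi;\,c^0(\alpha),\dots,c^m(\alpha)\bigr)$$
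for a unique operation $\theta$.
\end{enumerate}
\end{theorem}

Theorem~\ref{old} is the first assertion of (1) when $Y$ is a point. Part (2) does for singular varieties what the cohomology of $BU(m)$ does for vector bundles: the Schwartz--MacPherson classes generate everything, and they satisfy no relation. Corollary~\ref{cons} describes what remains when additivity and normalization are imposed. We construct radial frames only for families without blowing-up, and we do not compare our cocycle with that of \cite{Br}.

Section~\ref{fam} shows that a generic function splits a family into a family of $0$-cycles and a family of dimension $m-1$. This is a relative form of the polar constructions of L\^e--Teissier, Massey and Sch\"urmann--Tib\u ar (see \cite{ST}). Section~\ref{class} computes the classifying space of families and proves (2). The answer is modelled on the Dold--Thom theorem and on Lawson's theorem on spaces of cycles \cite{La}. The use of singular complexes of presheaves follows Suslin--Voevodsky \cite{SV} and Madsen--Weiss \cite{MW}. Section~\ref{schwartz} treats radial frames and proves (1).

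\section{Families of constructible functions}\label{fam}

Complex spaces are reduced, Hausdorff, second countable and of finite dimension. A submersion is locally a projection $U\times Y\to Y$; the letter $U$ always denotes an open subset of $\C^m$. The restriction of $\alpha$ to the fibre over $y$ is written $\alpha_y$.

\subsection{}
For a holomorphic function $g$ and a point $x\in g^{-1}(0)$, put
$$\psi_g\alpha(x)=\int_{\overline B_\epsilon(x)\cap\{g=\delta\}}\alpha\,d\chi,\qquad 0<\delta\ll\epsilon\ll1 .$$
With $\delta$ real, this also makes sense for subanalytically constructible functions. The balls may be replaced by the sublevel sets of any continuous subanalytic function $\ge0$ vanishing only at $x$, and $\psi_g$ commutes with proper direct images.

\begin{defin}\label{euler}
The function $\alpha$ satisfies the {\em local Euler condition\/} over $Y$, or is {\em Euler over $Y$}, if $\psi_s\alpha=\alpha_0$ after every base change to a germ of a disc with coordinate $s$.
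\end{defin}

This is the condition of \cite{FM}, tested along arcs. It is stable under base change, and it is empty when $Y$ is a point.

The characteristic cycle is the isomorphism from constructible functions on $U$ to conic Lagrangian cycles in $T^*U$ given by $\CC(\Eu_Z)=(-1)^{\dim Z}[T^*_ZU]$. Convergence of cycles means convergence as currents. We use the following known facts.

\smallskip\noindent{\bf (A)} \cite[Th.~4.3]{Sa} Let $g$ be non-constant on an irreducible $Z\subset U$. Let $T^*_{g|Z}U$ be the relative conormal space, that is, the closure of $T^*_{Z_{\rm reg}}U+\C\,dg$. Then
$$\CC(\psi_g\Eu_Z)=(-1)^{\dim Z-1}[T^*_{g|Z}U]\cdot\{g=0\}.$$
In particular, for $\alpha$ constructible on the product of $U$ and a disc, $\CC(\alpha_s)\to\CC(\psi_s\alpha)$ as $s\to0$, $s\ne0$.

\smallskip\noindent{\bf (B)} \cite[Th.~4.5]{Sa}, \cite{Sch2} If the graph of $dg$ meets $|\CC(\alpha)|$ in a discrete set, then its intersection multiplicity with $\CC(\alpha)$ above $x$ is $\alpha(x)-\psi_{g-g(x)}\alpha(x)$.

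\smallskip\noindent{\bf (C)} \cite[\S9.5]{KS}, \cite{Sch2} If the graph of $\partial|x-x_0|^2$ misses $|\CC(\alpha)|$ above a sphere centred at $x_0$, then its intersection number with $\CC(\alpha)$ above the ball is the Euler integral of $\alpha$ on the closed ball. For small radius this is $\alpha(x_0)$. Near $x_0$, this graph meets a given conic Lagrangian analytic set only above $x_0$.

\smallskip\noindent{\bf (D)} \cite{Ki} Let $N$, $T$ be manifolds, and $\Gamma$ an analytic cycle of dimension $d+\dim T$ in $N\times T$ whose support has fibres of dimension $\le d$ over $T$. Then the slices $\Gamma_t=\Gamma\cdot(N\times t)$ depend continuously on $t$.

\subsection{}
Call a set of holomorphic maps $T_i\to Y$ a {\em covering\/} if each point of $Y$ has a neighbourhood contained in the image of a compact subset of $\amalg T_i$. Coverings define a Grothendieck topology. By resolution of singularities, every space is covered by manifolds.

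The local flattening theorem \cite{HLT} says the following. Let $W\to Y$ be holomorphic, and $Q$ a compact subset of the fibre over $y_0$. Then a neighbourhood of $y_0$ has a finite covering by composites of local blowings-up with nowhere dense centres, such that the strict transforms of $W$ are flat at all points above $Q$.

\begin{lemma}\label{flat}
Let $\alpha$ on $U\times Y$ be Euler over $Y$, and let $(x_0,y_0)\in U\times Y$. After shrinking $U$ and $Y$ around this point, there is a finite covering by maps $h:T\to Y$, with $T$ a manifold of pure dimension $\le\dim Y$, and for each of them an analytic cycle $\Gamma$ of dimension $m+\dim T$ in $T^*U\times T$, such that the fibres $|\Gamma|_t$ of its support are conic Lagrangian and
$$\Gamma_t=\CC(\alpha_{h(t)})\quad\text{for all }t\in T.$$
\end{lemma}

\begin{proof}
By resolution, and compactness of its fibres, we may assume $Y$ smooth. Locally $\alpha$ is a finite sum $\sum n_Z(-1)^{\dim Z-\dim Y}\Eu_Z$. For those $Z$ which are generically submersive over $Y$, let $\Lambda_Z\subset T^*U\times Y$ be the closure of the fibrewise conormal bundle. By Sard's theorem, almost every fibre $U\times y$ is transverse to a Whitney stratification adapted to the $Z$. Hence $\CC(\alpha_y)=\sum n_Z(\Lambda_Z)_y$ for almost all $y$.

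Apply local flattening to the disjoint union of the closures of the $\Lambda_Z$ in $\Pb(T^*U\oplus\C)\times Y$, with $Q$ the part above $(x_0,y_0)$, and resolve the new bases. Let $\Gamma$ be the sum of the strict transforms, with coefficients $n_Z$. Flatness is an open condition, so after shrinking the fibres of $|\Gamma|$ have dimension $\le m$. By (D), applied to each component, they are supports of limits of effective conic Lagrangian cycles. So they are conic Lagrangian.

The formula for $\Gamma_t$ holds for almost all $t$. Any $t$ lies on a disc which contains a sequence of such points tending to $t$. Along this disc both sides are continuous at $t$, by (D), (A) and the Euler condition.
\end{proof}

\begin{lemma}\label{cont}
A constructible function $\alpha$ on $U\times Y$ is Euler over $Y$ if and only if $y\mapsto\CC(\alpha_y)$ is continuous.
\end{lemma}

\begin{proof}
Continuity implies the Euler condition by (A). The converse follows from Lemma~\ref{flat} and (D), since continuity can be checked on a covering.
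\end{proof}

\begin{lemma}\label{forget}
If $\alpha$ on $U\times Y\times\C$ is Euler over $Y\times\C$, then it is Euler over $Y$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is a disc with coordinate $s$. Apply Lemma~\ref{flat} at a point $(x_0,0,c_0)$, and let $h:T\to Y\times\C$ be the sum of the maps obtained. Choose a relatively compact subanalytic subset of $T$ which maps bijectively onto a neighbourhood of $(0,c_0)$, and let $\beta$ be its characteristic function. Thus $h_*\beta=1$ near $(0,c_0)$.

Let $h(t_0)=(0,c_0)$. For small $\epsilon$, the graph of $\partial|x-x_0|^2$ misses $|\Gamma|_{t_0}$ above the sphere of radius $\epsilon$, so it misses $|\Gamma|_t$ there for $t$ near $t_0$. By (C) and (D),
$$\int_{\overline B_\epsilon(x_0)}\alpha_{h(t)}\,d\chi=\alpha(x_0,0,c_0)$$
for such $t$. The pairs $(\epsilon,t)$ for which this holds form a subanalytic set. By the \L ojasiewicz inequality, it therefore holds for $\epsilon$ small and $|t-t_0|\le\epsilon^k$, for some $k$. Compute $\psi_s$ with the neighbourhoods $\{|x-x_0|\le\epsilon,\ |t-t_0|\le\epsilon^k\}$. Fubini's theorem gives
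$$\psi_s(h^*\alpha\cdot\beta)(x_0,t_0)=\alpha(x_0,0,c_0)\,\psi_s\beta(t_0).$$
Taking the direct image by $h$, we obtain $\psi_s\alpha=\alpha\cdot\psi_s1=\alpha$ at $(x_0,0,c_0)$.
\end{proof}

\subsection{}
The next statement is the geometric step of the classification. One function is generic for all the fibres at once.

\begin{prop}\label{slice}
Let $\alpha$ on $U\times Y$ be Euler over $Y$. For a polynomial $g$ on $\C^m$, put
$$\alpha'(x,y)=\psi_{g-g(x)}\alpha_y(x),\qquad\mu=\alpha-\alpha'.$$
These functions are constructible. For almost every $g$ of degree $\le2\dim Y+3$:
\begin{itemize}
\item $\mu$ is Euler over $Y$, and each $\mu_y$ has discrete support;
\item $\alpha'$ is Euler over $Y\times\C$, for the map $(x,y)\mapsto(y,g(x))$.
\end{itemize}
\end{prop}

\begin{proof}
{\em Constructibility.} Let $W\subset U\times Y$ be closed, analytic and irreducible. On $U\times W$ consider $\tilde\alpha(x';x,y)=\alpha(x',y)$ and $G=g(x')-g(x)$. Take a Whitney stratification adapted to $\tilde\alpha$, to $G^{-1}(0)$ and to the diagonal $\{x'=x\}\cong W$. At a point of the open stratum of the diagonal lying over $w\in W_{\rm reg}$, the slice $U\times w$ is transverse to the strata. Nearby cycles commute with transverse restriction \cite[\S4.3]{Sch1}, so $\alpha'$ agrees there with the constructible function $\psi_G\tilde\alpha$. Thus on each $W$ the function $\alpha'$ is constant off a proper analytic subset. By induction on dimension it is constructible.

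{\em Choice of $g$.} Countably many of the local data $(U,T,\Gamma)$ of Lemma~\ref{flat} suffice to cover $U\times Y$, so we may consider just one. Put $k=\dim Y+2$. The $1$-jets of a polynomial of degree $\le2k-1$ can be prescribed at $k$ distinct points. The tuples $(t,x_1,\xi_1,\dots,x_k,\xi_k)$ with $(x_i,\xi_i)\in|\Gamma|_t$ and the $x_i$ distinct form a space of dimension $\le\dim T+km$. For each tuple, the equations
$$dg(x_i)=\xi_i,\qquad g(x_1)=\dots=g(x_k)$$
impose $km+k-1>\dim T+km$ independent conditions on $g$. So for almost every $g$, and for all $t$, each level set of $g$ contains fewer than $k$ points of
$$\Sigma_t=\{x: dg(x)\in|\Gamma|_t\}.$$
The Liouville form vanishes on $|\Gamma|_t$, so $g$ is locally constant on $\Sigma_t$. Hence $\Sigma_t$ is discrete. Let $\Sigma\subset U\times T$ be the analytic set with fibres $\Sigma_t$.

{\em The function $\mu$.} By (B), the $0$-cycle $\mu_{h(t)}$ is the slice at $t$ of the intersection of $\Gamma$ with the graph of $dg$. It is continuous in $t$ by (D), and Lemma~\ref{cont} applies.

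{\em The function $\alpha'$.} Consider the map
$$\Phi:|\Gamma|\times\C\to T^*U\times T,\qquad(x,\xi,t,\tau)\mapsto(x,\xi+\tau\,dg(x),t).$$
Above the complement of $\Sigma$ it is finite, because $|\Gamma|$ is closed and conic. There $R=\Phi_*(\Gamma\times\C)$ is a cycle of dimension $m+\dim T+1$. The part of $T^*U\times T$ above $\Sigma$ has dimension $\le m+\dim T$. By the Remmert--Stein theorem, $R$ extends to a cycle in $T^*U\times T$.

Off $\Sigma_t$, the function $g$ is non-constant on every component of $|\Gamma|_t$. It follows that the fibres of $(t,g):|R|\to T\times\C$ have dimension $\le m$. Write $\Gamma_t=\sum n_Z[T^*_ZU]$. Then
$$R_t=\sum_{\dim Z>0}n_Z[T^*_{g|Z}U],$$
since these two cycles of dimension $m+1$ agree off a set of dimension $\le m$. By (A), the slice of $R$ at $(t,c)$ is $-\CC(\psi_{g-c}\alpha_{h(t)})$. It is continuous in $(t,c)$ by (D). We conclude by Lemma~\ref{cont}, regarding $\alpha'$ as a function on $U\times Y\times\C$ supported on the graph of $g$.
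\end{proof}

\section{A classification of characteristic classes}\label{class}

Cohomology has integer coefficients unless otherwise stated.

\subsection{}
For a presheaf of sets $G$ on complex spaces, let $\Sg G$ be the simplicial set whose $n$-simplices are the germs of sections of $G$ along the standard simplex $\Delta^n$ in its complex affine span. For a space $T$, the simplices of $\Sg T$ are thus the analytic simplices of $T$. If $T$ is a manifold, $|\Sg T|\to T$ is a weak equivalence, by analytic approximation. Call a subpresheaf $G'\subset G$ {\em dense\/} if every section of $G$ lies in $G'$ after pull-back to a covering.

\begin{lemma}\label{desc}
For every complex space $T$, the map $|\Sg T|\to T$ is an isomorphism on homology. So is $\Sg G'\to\Sg G$, if $G'$ is dense in $G$.
\end{lemma}

\begin{proof}
Choose a split simplicial resolution $N_\bullet\to G$, by sums of presheaves represented by manifolds, which is a trivial fibration on sections over every manifold. The diagonal of $\Sg N_\bullet$ is then equivalent to $\Sg G$. So $H^n(\Sg G;A)=H^n(N_\bullet;A)$ for every abelian group $A$. Since every space is covered by manifolds, $N_\bullet\to G$ is a local weak equivalence.

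Locally on the base, a covering is refined by a proper continuous surjection. So coverings are of universal cohomological descent, and singular cohomology satisfies descent for hypercoverings \cite[\S5.3]{De}. By \cite{DHI}, a presheaf of spaces with descent for hypercoverings is local with respect to all local weak equivalences. This applies to $T\mapsto{\rm Map}(T,K(A,n))$. Therefore $H^n(N_\bullet;A)$ is the set of maps from $G$ to this presheaf in the local homotopy category. It depends only on the sheaf associated with $G$, and it equals $H^n(T;A)$ when $G=T$.
\end{proof}

A {\em polyhedral pair\/} $(K,L)$ is a pair of countable, locally finite, ordered simplicial complexes of finite dimension.

\begin{lemma}\label{model}
Let $(D,D')$ be a pair of simplicial sets with countable homology.
\begin{enumerate}
\item Classes in $H^i(K,L)$, given compatibly for all simplicial maps from polyhedral pairs to $(D,D')$, come from a unique class in $H^i(D,D')$.
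\item Suppose that $(|D|,|D'|)\to(A,A')$ is an isomorphism on homology, where $(A,A')$ has the homotopy type of a CW pair of finite dimension. Then $\cE^*(A,A')\to\cE^*(K,L)$ is injective for some polyhedral pair $(K,L)\to(D,D')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $k$, every map from a polyhedral pair extends to one which is an isomorphism on homology in degrees $\le k$. Indeed, forget the degeneracies of $D$, subdivide twice, and attach the given pair by mapping cylinders. Then pass to a countable subcomplex with the same homology, to a skeleton, and to a mapping telescope. This proves (1). In (2), take $k$ larger than the dimension of $(A,A')$. The stable cofibre of $(K,L)\to(A,A')$ is then $k$-connected, so this map has a stable section.
\end{proof}

The {\em complexification\/} $K_\C$ is the space of tuples of complex numbers $(t_v)$, indexed by the vertices of $K$, with sum $1$ and with support a simplex. Locally it is a union of coordinate subspaces, so compatible holomorphic maps on the affine spaces $\sigma_\C$ glue. So do Euler functions, because an arc lies in some $\sigma_\C$. Simplicial maps have holomorphic complexifications. The sets $\{{\rm dist}(t_v,[0,1])<\epsilon_v\text{ for all }v\}$ form a basis of neighbourhoods of $K$ in $K_\C$. They are Stein, since their irreducible components are convex.

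\subsection{}\label{macph}
We now define the MacPherson classes of a family. Call the family {\em tame\/} if there is a closed conic set $\Lambda\subset T^*_\pi|_X$, with fibres of real dimension $\le2m$ over $Y$, which contains the supports of all the $\CC(\alpha_y)$.

\begin{lemma}\label{cc}
For a tame family there is a unique class in $H^{2m}(T^*_\pi,T^*_\pi\setminus\Lambda)$ which restricts to the class of $\CC(\alpha_y)$ on every fibre.
\end{lemma}

\begin{proof}
Let $q:\Lambda\to Y$ be the projection. As $R^iq_!\Z=0$ for $i>2m$, Verdier duality for the submersion $T^*_\pi\to Y$ identifies the group with ${\rm Hom}(R^{2m}q_!\Z,\Z_Y)$. The cycles $\CC(\alpha_y)$ define linear forms on the stalks $H^{2m}_c(\Lambda_y)$. We must show that their values on a local section are locally constant.

Since $R^{2m}q_!$ is right exact, we may assume $M=U\times Y$. With real coefficients, a germ of a section at $y_0$ is represented by a compactly supported form $\eta$ on $T^*U$ which is closed near $\Lambda_{y_0}$. The same form represents the section at nearby points $y$. The integer $\int_{\CC(\alpha_y)}\eta$ is continuous in $y$, by Lemma~\ref{cont}.
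\end{proof}

Since the cycles are conic, the lemma applies equally to the bundle $T^*_\pi\otimes\mathcal O(-1)$ on $M\times\Pb^m$, over the base $Y\times\Pb^m$. Denote the resulting class by $[\CC(\alpha)]$. With $\zeta=c_1(\mathcal O(1))$, define $c^p(\alpha)\in H^{2p}(M,M\setminus X)$ by restriction to the zero section:
\begin{equation}\label{defc}
0^*[\CC(\alpha)]=\sum_{p=0}^mc^p(\alpha)\,\zeta^{m-p}.
\end{equation}
By the uniqueness in Lemma~\ref{cc}, these classes do not depend on $\Lambda$ and are compatible with morphisms. When $Y$ is a point, \eqref{defc} is Ginzburg's form of MacPherson's definition \cite{Gi}, \cite{AMSS}.

For an arbitrary family, let $M^{\rm t}$ be the presheaf of maps $T\to M$ for which the family $M\times_YT\to T$ is tame near its tautological section. It is dense in $M$ by Lemma~\ref{flat}. A simplicial map $(K,L)\to(\Sg M^{\rm t},\Sg(M\setminus X))$ gives a family over a neighbourhood of $K$ in $K_\C$, which is tame near its section. Pulling back by the section gives classes in $H^{2p}(K,L)$. By Lemmas~\ref{desc} and~\ref{model}(1), they come from a unique class $c^p(\alpha)\in H^{2p}(M,M\setminus X)$. This is a characteristic class, and it agrees with \eqref{defc} for tame families.

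The total class $c=\sum c^p$ is
\begin{itemize}
\item {\em additive\/} in $\alpha$;
\item {\em multiplicative\/}: $c(\alpha\times\beta)=c(\alpha)\times c(\beta)$ on the fibre product of two families over the same base;
\item {\em normalized\/}: $c(\one_Z)=i_*c(T_{Z/Y})$ when $i:Z\to M$ is a closed subspace which is smooth over $Y$.
\end{itemize}
Indeed, finite intersections of dense subpresheaves are dense, so it suffices to consider tame families. The first two properties then hold because they hold for $\CC$. For the third, if $Z$ has relative dimension $d$, the left side of \eqref{defc} is $(-1)^di_*c_d(T^*_{Z/Y}\otimes\mathcal O(-1))=i_*c_d(T_{Z/Y}\otimes\mathcal O(1))$.

\subsection{}
Let $G_m(T)$ be the group of germs along $0\times T$ of constructible functions on $\C^m\times T$ which are Euler over $T$. Let $G^0_m\subset G_m$ consist of the germs with discrete support on each fibre. Let $P_m\subset G^0_m$ consist of the {\em split\/} germs, that is, the finite sums $t\mapsto\sum n_j\one_{\{x_j(t)\}}$ with $x_j:T\to\C^m$ holomorphic.

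\begin{lemma}\label{zero}
The inclusion $\Sg P_m\subset\Sg G^0_m$ is a weak equivalence, and both are of type $K(\Z,2m)$. The group $\pi_{2m}$ is generated by the family $t\mapsto\one_{\{t\}}$, with $t$ in the unit ball of $\C^m$.
\end{lemma}

\begin{proof}
Let $T$ be a connected manifold, and let the maps $x_j:T\to\C^m$ be distinct. Suppose that $\sum n_j\one_{\{x_j(t)\}}$ is the zero germ and that $x_j(t_0)=0$. At a generic $t$ near $t_0$ the points $x_i(t)$ are distinct, so $n_j=0$. Hence
$$\Sg P_m=\Z[\Sg\C^m]/\Z[\Sg(\C^m\setminus0)].$$
The homotopy groups of this simplicial group are $H_*(\C^m,\C^m\setminus0)$.

Next, $P_m$ is dense in $G_m^0$. Indeed, for a germ in $G^0_m$ the cycle $\Gamma$ of Lemma~\ref{flat} is the inverse image of a cycle in $U\times T$ of dimension $\dim T$, whose support has discrete fibres. Near a point $(0,t_0)$, its components are finite branched covers of a neighbourhood of $t_0$. On a resolution of a common Galois closure of these covers, the family agrees with a split one generically, hence everywhere by continuity.

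We conclude by Lemma~\ref{desc}, since a homology equivalence of simplicial abelian groups is a weak equivalence.
\end{proof}

\begin{lemma}\label{onto}
The map
$$\iota:\prod_{p=0}^m\Sg P_p\to\Sg G_m,\qquad(\mu_p)\mapsto\sum_p\mu_p\times\one_{\C^{m-p}},$$
is surjective on all homotopy groups, including $\pi_0$.
\end{lemma}

\begin{proof}
For $m=0$ both sides are $\Z$. Let $m>0$ and write $x=(x',x_m)$. An element of $\pi_k$ is a germ $\alpha$ along $0\times\Delta^k$ which vanishes over the complexified faces. Choose $g$ as in Proposition~\ref{slice}, close to $x_m$, and subtract a constant so that $g(0)=0$. The maps $x\mapsto(x',(1-s)x_m+sg(x))$ are changes of coordinates at $0$, for $s$ near $[0,1]$. They give a homotopy of $\alpha$ relative to the faces. So we may assume that the conclusions of the proposition hold with $g=x_m$.

Write $\alpha=\mu+\alpha'$ accordingly. Both terms vanish over the faces, being defined fibre by fibre. The class of $\mu$ is in the image of $\iota$ by Lemma~\ref{zero}. The function $\alpha'$ is Euler over the space of the $(x_m,t)$. By base change,
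$$\alpha'(x',sx_m,t)$$
is Euler over the space of the $(x_m,s,t)$. By Lemma~\ref{forget} it is Euler over the space of the $(s,t)$. It is therefore a homotopy, relative to the faces, from $\alpha'$ to $\alpha'|_{x_m=0}\times\one_\C$. As $\alpha'|_{x_m=0}$ is a simplex of $\Sg G_{m-1}$, we conclude by induction.
\end{proof}

Put $B_0=\bigcup_N\Sg{\rm Gr}_m(\C^N)$. It has the homotopy type of $BU(m)$. Holomorphic bundles are trivial near $\Delta^n$, so $\Sg{\rm Gr}_m(\C^N)$ is a quotient of the simplicial group $\Sg{\rm GL}_N$ by a subgroup. Hence $B_0$ is a Kan complex.

\begin{defin}
The {\em classifying space\/} $B$ is the simplicial set whose $n$-simplices are the pairs $(V,\alpha)$, where $V$ is an $n$-simplex of $B_0$, viewed as a vector bundle, and $\alpha$ is a germ of an Euler function on $V$ along the zero section over $\Delta^n$. We identify $B_0$ with the subset $\alpha=0$.
\end{defin}

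Over each simplex, $B\to B_0$ is a product with fibre the simplicial group $\Sg G_m$. So it is a Kan fibration.

Let $\gamma$ be a characteristic class, and $\xi:(K,L)\to(B,B_0)$ a simplicial map from a polyhedral pair. Attach a collar, $K^+=K\cup(L\times\Delta^1)$ with $L=L\times0$, and extend $\xi$ by projection. The simplices glue to a family on a neighbourhood of the zero section of a vector bundle, over a neighbourhood of $K^+$ in $K^+_\C$. For $X$ we take the part above $K_\C$. Pulling back by the zero section gives
$$\gamma(\xi)\in\cE^*(K^+,L\times1)=\cE^*(K,L).$$
This is natural for simplicial maps of polyhedral pairs. In particular it depends only on the homotopy class of $\xi$.

By Lemma~\ref{onto}, $B$ has countable homotopy groups, hence countable homology. So by Lemma~\ref{model}(1) the classes $c^p(\xi)$ come from classes $c^p\in H^{2p}(B,B_0)$.

\begin{theorem}\label{space}
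The map
$$(V,c^0,\dots,c^m):B\longrightarrow BU(m)\times\prod_{p=0}^mK(\Z,2p)$$
is a weak equivalence, and restricts to a weak equivalence $B_0\to BU(m)\times0$.
\end{theorem}

\begin{proof}
It suffices to consider the fibre $\Sg G_m$. By additivity of $c$, it suffices to use the base point $0$. The source of $\iota$ has homotopy groups $\Z$ in degrees $0,2,\dots,2m$, and no others. The generator in degree $2p$ goes to the family of affine subspaces $\{t\}\times\C^{m-p}$, $t\in\C^p$. By normalization, its class $c^p$ is the Thom class of the total space of these subspaces. This restricts on the zero section to a generator of $H^{2p}(\C^p,\C^p\setminus0)$. So $c\circ\iota$ is a weak equivalence. By Lemma~\ref{onto}, so are $\iota$ and $c$.
\end{proof}

In other words, two families of germs over a polyhedron can be deformed into one another if and only if they have isomorphic bundles and equal classes $c^p$, and all values of these invariants occur.

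\begin{proof}[Proof of Theorem~\ref{main}(2)]
By Theorem~\ref{space}, the homotopy classes of simplicial maps $\xi:(K,L)\to(B,B_0)$ correspond bijectively to the data $(V;a_0,\dots,a_m)$ on $(K,L)$. So we must put $\theta(V;a_0,\dots,a_m)=\gamma(\xi)$, which proves uniqueness. This rule is natural for simplicial maps, hence for continuous maps by simplicial approximation. Thus it is an operation.

Now take any family. The pair $(M,M\setminus X)$ has the homotopy type of a polyhedral pair. By Lemmas~\ref{desc} and~\ref{model}(2) there is a simplicial map $u:(K,L)\to(\Sg M,\Sg(M\setminus X))$ such that $u^*$ is injective on $\cE^*(M,M\setminus X)$. It extends to a holomorphic map $T\to M$, where $T$ is a Stein neighbourhood of $K^+$ in $K^+_\C$. The bundle $V=u^*T_\pi$ embeds in a trivial bundle, since $T$ is Stein and of finite dimension.

The tautological section of $M\times_YT\to T$ has a Stein neighbourhood \cite{Siu}. Let $I$ be its ideal. By Cartan's Theorem B, the identity section of $(I/I^2)\otimes V$ lifts to a section of $I\otimes V$ on this neighbourhood. The lift is an isomorphism over $T$ from a neighbourhood of the tautological section onto a neighbourhood of the zero section of $V$. Transporting $\alpha$, we obtain a map $\xi:(K,L)\to(B,B_0)$. By naturality, $\gamma(\xi)=u^*\gamma(\alpha)$ and $c^p(\xi)=u^*c^p(\alpha)$. Hence
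$$u^*\gamma(\alpha)=u^*\theta\bigl(T_\pi;c^0(\alpha),\dots,c^m(\alpha)\bigr),$$
and $u^*$ is injective.
\end{proof}

\subsection{}
The same proof, with $X=M$ and $L=\emptyset$ throughout, classifies the classes with values in $\cE^*(M)$. For example, on families with a given generic value $c^0(\alpha)$, every class with values in $H^i(M;\mathbb Q)$ is a unique polynomial in $c_1(T_\pi),\dots,c_m(T_\pi)$ and $c^1(\alpha),\dots,c^m(\alpha)$.

We can also say how far the usual axioms determine the class, in the absence of any condition on proper maps.

\begin{corol}\label{cons}
Let $\gamma$ be an additive, normalized characteristic class with values in $H^*$.
\begin{enumerate}
\item With rational coefficients, $\gamma=c$.
\item With integer coefficients, $\gamma$ may differ from $c$ for every $m\ge2$.
\item With integer coefficients, $\gamma=c$ if $\gamma$ is given in all dimensions and is multiplicative.
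\end{enumerate}
\end{corol}

\begin{proof}
(1) The operation of $\gamma-c$ is additive in the $a_p$. Rationally it is therefore $\sum Q_p(V)\,a_p$, where the $Q_p$ are power series in the Chern classes. Suppose that $p$ is the largest index with $Q_p\ne0$. Take $M=Z\oplus N$, a sum of vector bundles on $Y$ of ranks $m-p$ and $p$, with $X=Z$ and $\alpha=\one_Z$. Then $c^q(\alpha)=0$ for $q<p$, and $c^p(\alpha)$ is the Thom class. So $Q_p(Z\oplus N)=0$ for all $Z$ and $N$, a contradiction.

(2) The operation $\beta Sq^2:H^4\to H^7$, with $\beta$ the integral Bockstein, is additive and non-zero. By Theorem~\ref{main}(2), $\beta Sq^2c^2$ is a non-zero characteristic class. It vanishes on the functions $\one_Z$ with $Z$ smooth over $Y$, because $c^2(\one_Z)$ comes from a Thom space over $BU(d)\times BU(m-d)$, which has no odd cohomology. So $c+\beta Sq^2c^2$ is additive and normalized.

(3) Multiplying by the characteristic function of the zero section of a complementary bundle acts on both $\gamma$ and $c$ as the Thom isomorphism. So it suffices to compare the operations for $V$ trivial. As $\iota$ is an equivalence, it then suffices to consider the families $\mu_p\times\one$, and by multiplicativity the families $\mu_p$. On these, $\gamma(\mu_p)=\tau(c^p(\mu_p))$, where $\tau$ is an additive and multiplicative operation on classes of even degree. It fixes $1$ and the generator of $H^2(\C,\C\setminus0)$.

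The component $\tau_d$ of degree $d$ thus commutes with double suspension, and is a stable operation. So $\tau_d=0$ for $d<0$, and $\tau_0$ is the identity. For $d>0$, the group of stable integral operations is finite, and its $\ell$-primary part is killed by $\ell$ \cite{Ko}. It remains to show that $\tau_d$ vanishes modulo each prime $\ell$, for $d>0$.

Modulo $\ell$, $\tau$ is a linear form $\varphi$ on the subalgebra $H_*(H\Z;\mathbb F_\ell)$ of the dual Steenrod algebra. It satisfies $\varphi(zz')=\pm\varphi(z)\varphi(z')$ on homogeneous elements. It kills the elements of positive degree coming from $H_*(\Pb^\infty;\mathbb F_\ell)$, since $H^*(\Pb^\infty)$ has no torsion. These are spanned by Milnor's elements $\xi_i$, or by the $\xi_i^2$ if $\ell=2$. By \cite{Mi}, they generate an algebra which contains the $\ell$-th power of every homogeneous element. So $\varphi(z)^\ell=\pm\varphi(z^\ell)=0$ for $z$ of positive degree.
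\end{proof}

\section{The Schwartz classes}\label{schwartz}

\subsection{}
Radial frames are tangent to the strata of the fibres, so we need these strata to vary regularly. This is Thom's condition.

\begin{defin}\label{thom}
A family is {\em without blowing-up\/} if $M$ and $Y$ have complex analytic stratifications such that:
\begin{itemize}
\item for each stratum $Y'$ of $Y$, the manifold $\pi^{-1}(Y')$ is a union of strata, which satisfy Whitney's conditions and are submersive over $Y'$;
\item $\alpha$ is locally constant on the strata;
\item the spaces $E(z)=T_zS\cap T_\pi$, where $S$ is the stratum of $z$, are lower semicontinuous on $M$: every limit of spaces $E(z_i)$ with $z_i\to z$ contains $E(z)$.
\end{itemize}
\end{defin}

Every family over a point is without blowing-up. Fix such a family over any base, an integer $0\le p\le m$, and $r=m-p+1$. The annihilators of the $E(z)$, $z\in X$, form a closed set $\Lambda$, which shows that the family is tame.

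Near a point of a stratum $S$ over $Y'$, choose coordinates $(x,y)\in\C^m\times Y'$, centred at this point, in which $S=W\times Y'$ for a linear subspace $W$. Let $n(z)$ be the component of $x$ in $W^\perp$. Whitney's conditions give:
\begin{equation}\label{whit}
\text{the angle between $n(z)$ and $E(z)$ tends to $0$ as $z\to0$ in $\pi^{-1}(Y')\setminus S$.}
\end{equation}
Indeed, by condition (b) the vertical vector $n(z)$ is nearly tangent to the stratum of $z$, and by condition (a) this stratum is uniformly transverse to the fibres.

Let $\kappa:(K,L)\to(M,M\setminus X)$ be a homotopy equivalence from a pair of locally finite regular cell complexes. Write $E(u)$ and $n(u)$ for $E(\kappa(u))$ and $n(\kappa(u))$.

\begin{defin}\label{radial}
A {\em radial $r$-frame\/} consists of continuous fields $v_1(u),\dots,v_r(u)\in E(u)$ on the $2p$-skeleton of $K$, which are independent except at finitely many interior points of each $2p$-cell. At each of these singular points $a$ we require that $v_r(a)=0$. We also require that, for $u$ near $a$, the point $\kappa(u)$ stays over one stratum of $Y$, the vectors $v_1(u),\dots,v_{r-1}(u)$ are independent, and every vector
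$$w(u,\lambda)=v_r(u)+\sum_{i<r}\lambda_iv_i(u),\qquad\lambda\in\C^{r-1},$$
lies within $|w|/10$ of $W+\R_{\ge0}\,n(u)$, in coordinates as above centred at $\kappa(a)$. The {\em index\/} $I(v,a)$ is the local degree of $(u,\lambda)\mapsto w(u,\lambda)\in\C^m$ at $(a,0)$.
\end{defin}

Thus the last vector points away from the stratum. This is the property provided by Schwartz's radial extension \cite{Sz}, \cite{BS}, where $Y$ is a point and $K$ is a dual cell decomposition of $M$. The following lemma carries out her construction in families.

\begin{lemma}\label{exist}
For a suitable $\kappa$, radial $r$-frames exist.
\end{lemma}

\begin{proof}
Take a triangulation $K$ of $M$, with smooth open simplices, compatible with the sets $\pi^{-1}(Y')$, in which $X$ is a full subcomplex. Let $L$ consist of the simplices disjoint from $X$. Let $\kappa$ be a small generic perturbation of the identity along the fibres of $\pi$. Since the strata $S$ are submersive, $\kappa$ is then transverse to them, within $\pi^{-1}(Y')$, on each open simplex $\sigma$.

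We construct the frame on the manifolds $N=\sigma\cap\kappa^{-1}(S)$, by induction on $\dim\sigma\le2p$ and then on $\dim S$. Suppose it is given on a closed set containing the earlier pieces and a neighbourhood of each earlier singular point. By Michael's selection theorem and the lower semicontinuity of $E$, the fields extend continuously with values in $E$. They have no new singularity near the closed set.

On $N$, the spaces $E(u)$ form a vector bundle of some rank $k$, and
$$\dim_\R N=\dim\sigma-2(m-k)\le2(k-r+1),$$
with equality only if $\dim\sigma=2p$. The right side is the real codimension of the dependent $r$-tuples in $\C^k$. By general position we can modify the fields on a compact part of $N$, away from the closed set, so that they have finitely many singular points, and none if $\dim\sigma<2p$. At such a point $a$ we may assume $v_1,\dots,v_{r-1}$ independent. Subtracting from $v_r$ a combination of these near $a$, we get $v_r(a)=0$.

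It remains to extend the frame to a neighbourhood of $a$ in $\sigma$. Let $\rho$ be a local retraction onto $N$. Choose linear maps $e_u:W\to E(u)$, continuous in $u$ and equal to the identity for $u\in N$. By \eqref{whit} and a partition of unity, choose a continuous field $\nu(u)\in E(u)$ with $|\nu-n|\le|n|/100$. Put
$$v_i(u)=e_uv_i(\rho u)\quad(i<r),\qquad v_r(u)=e_uv_r(\rho u)+\nu(u).$$
Let $w'=w(\rho u,\lambda)\in W$. For $u$ near $a$, the vector $w(u,\lambda)$ differs from $w'+n(u)$ by at most $(|w'|+|n(u)|)/100$. So it satisfies the required estimate, and it vanishes only for $(u,\lambda)=(a,0)$.
\end{proof}

\subsection{}
The {\em Schwartz cochain\/} of a radial frame takes on an oriented $2p$-cell $d$ the value
$$\sum_{a\in d}\alpha(\kappa(a))\,I(v,a).$$
For $Y$ a point and $\alpha=\one_X$ it is the cocycle of \cite{Sz}. The local computation in the next proof is a relative form of the proportionality theorem of \cite{BS}.

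\begin{prop}\label{equal}
The Schwartz cochain of any radial $r$-frame is a cocycle of $(K,L)$, and its class is $\kappa^*c^p(\alpha)$.
\end{prop}

\begin{proof}
Extend the $v_i$ to sections of $\kappa^*T_\pi$ on $K$, and choose a Hermitian metric. The formula
$$(u,[\lambda])\mapsto\Bigl\langle\,\cdot\,,\sum_{i\le r}\lambda_iv_i(u)\Bigr\rangle\otimes\frac{\lambda}{|\lambda|^2}$$
defines a section of $\kappa^*T_\pi^*\otimes\mathcal O(-1)$ on $K\times\Pb^{r-1}$. The covector dual to a non-zero vector of $E(u)$ does not annihilate $E(u)$. So the section misses $\Lambda$ over the $(2p-1)$-skeleton $K^{2p-1}$. It also misses $\Lambda$ over $L$.

Pull back $[\CC(\alpha)]$ by this section and integrate over $\Pb^{r-1}$. The result lies in $H^{2p}(K,K^{2p-1}\cup L)$, which is the group of cellular cocycles. By \eqref{defc}, it represents $\kappa^*c^p(\alpha)$. Its value on a cell is a sum of local intersection numbers, one at each point $(a,[0:\dots:0:1])$. We must show that this number is $\alpha(\kappa(a))\,I(v,a)$.

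Use the coordinates of Definition~\ref{radial}. The local number does not change when the metric is deformed to the Euclidean one. Write $\kappa(u)=(x(u),y(u))$ and $w=w(u,\lambda)$. Keep the covector $\langle\,\cdot\,,w\rangle$ fixed, and move its base point along
$$z_t=\bigl((1-t)x(u)+tw,\ (1-t)y(u)\bigr),\qquad0\le t\le1.$$
We claim that for $(u,\lambda)\neq(a,0)$, close to $(a,0)$, the vector $w$ is never orthogonal to $E(z_t)$. Write $w=w_1+w_2\in W\oplus W^\perp$.

If $|w_1|\ge|w|/2$, the claim holds because $E(z_t)$ contains a vector making a small angle with $w_1$. Otherwise the angle between $w$ and $w_2$ is less than $30^\circ$. By radiality, $n(u)\ne0$, and the angle between $w_2$ and $n(u)$ is less than $7^\circ$. So $n(z_t)=(1-t)n(u)+tw_2$ is non-zero, and makes an angle less than $37^\circ$ with $w$. The claim now follows from \eqref{whit}.

The homotopy therefore preserves the local intersection number. For $t=1$ the map is the composite of $(u,\lambda)\mapsto w$ with the graph of $\partial|x|^2$ in the fibre $y=0$. By (C), the number is $I(v,a)\,\alpha(\kappa(a))$.
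\end{proof}

In view of Lemma~\ref{exist} and Proposition~\ref{equal}, the following lemma completes the proof of Theorem~\ref{main}(1).

\begin{lemma}
A characteristic class with values in $H^*$ which vanishes on all families without blowing-up is zero.
\end{lemma}

\begin{proof}
We show that its operation $\theta(V;a_0,\dots,a_m)$ vanishes on every polyhedral pair $(K,L)$. By the splitting principle we may assume that $V$ is a sum of line bundles. We may take these to be holomorphic near $K$ in $K_\C$. Let $V_p$ be the sum of the first $p$ of them, and $V_p'$ the sum of the others.

The split germs in $V_p$ form a Kan fibration over $K$ with fibre $\Sg P_p$. On this fibre $c^p$ is an equivalence onto $K(\Z,2p)$, by Lemma~\ref{zero} and normalization. So every $b_p\in H^{2p}(K,L)$ equals $c^p(\mu_p)$ for a family $\mu_p$ in $V_p$ which is split over each simplex and zero over $L$. The lower classes of $\mu_p$ vanish, because the fibre is $(2p-1)$-connected. The family $\alpha=\sum_p\mu_p\times\one_{V'_p}$ in $V$ then has
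$$c(\alpha)=\sum_pb_p\,c(V'_p).$$
This system is unitriangular, so we can choose the $b_p$ with $c^p(\alpha)=a_p$ for all $p$.

It remains to see that this family, over a neighbourhood of $K^+$, is without blowing-up. Over each complexified simplex, $\alpha$ is a combination of characteristic functions of affine subbundles, each parallel to a member of the flag $V'_0\supset\dots\supset V'_m$. These form a locally finite collection of closed sets. In each fibre, two of them are nested or disjoint. Stratify the base, compatibly with the complexified simplices, so that the inclusions between them are constant on each stratum. Over a stratum of the base, take as strata the complements in $V$, and in each affine subbundle, of the smaller ones. Their closures are nested or disjoint submanifolds, so Whitney's conditions hold. Finally $E(z)=V'_p$, where $p$ is the largest codimension of a subbundle through $z$. This is lower semicontinuous in $z$.
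\end{proof}

\end{document}
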